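# Maximal growth rate of the charged black hole bomb in the Einstein-Maxwell-dilaton theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charged scalar field confined by a mirror around a charged black hole can grow exponentially. For the dilatonic black hole, the known analytic bound restricts the charge at which this instability sets in but does not control its speed. For the Reissner-Nordström black hole, the growth rate has been claimed to be linear in the field charge $e$. We determine the growth rate at large $e$ for every non-extremal electric black hole of the Gibbons-Maeda family, which contains both cases. Maximized over all overtones and multipoles, it is asymptotic to $c_*\sqrt{eQf(r_{\rm m})}/r_{\rm m}$, where $r_{\rm m}$ is the mirror radius and $f=-g_{tt}$. The universal constant $c_*$ is the imaginary part of a zero of a parabolic cylinder function, and $0.0777<c_*<0.0784$. We prove matching upper and lower bounds, uniformly in the position of the mirror, and so disprove the linear law. The fastest dilatonic bomb has its mirror at $r=3M$ and grows at the rate $0.015\sqrt{eQ}/M$. It is slower than the fastest Reissner-Nordström bomb of the same mass and charge. We also obtain the first correction to each unstable frequency.

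## I. Introduction

Black holes can return part of their energy to their surroundings. A bosonic wave of charge $e$ scattered by a charged black hole is amplified if its frequency lies below $e\Phi_H$, where $\Phi_H$ is the horizon potential [1, 2]. Press and Teukolsky observed, in the rotating case, that a mirror converts such an amplification into an exponential instability, the black hole bomb [3]. The charged bomb is spherically symmetric, which has made it a convenient model for nonlinear evolutions [4].

The Einstein-Maxwell-dilaton (EMd) theory supplies a family of charged black holes on which this mechanism can be studied [5, 6]. It includes the Reissner-Nordström (RN) solution and the dilatonic black hole of low-energy string theory.

In 2013, Degollado, Herdeiro and Rúnarsson found numerically that the RN bomb grows much faster than the rotating one [7]. Their rates increased with $e$ up to the largest charge they could handle. Hod then treated a mirror close to the horizon by asymptotic methods [8]. He concluded that the rate becomes linear in $e$, after an intermediate regime in which he found a square-root dependence. Li and Zhao studied the dilatonic bomb at low frequency and numerically, and argued that it too becomes very unstable at large charge [9].

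Other work concerns the onset of the instability. Hod derived a lower bound on the charge-to-mass ratio of the field for the RN bomb [10], and Dias and Masachs mapped the onset numerically [11]. Richarte, Martins and Fabris extended Hod's bound to the dilatonic black hole [12]. They also found numerically that its superradiant amplification is weaker than in the RN case. Their bound is a necessary condition for growth, and it contains no information about the rate.

Here we find how much charge is needed to reach a given rate. If $\Gamma$ is the largest growth rate among all modes, we prove that

$$
\Gamma=\big(c_*+o(1)\big)\frac{\sqrt{eQf(r_{\rm m})}}{r_{\rm m}},\qquad c_*\simeq0.078, \tag{1}
$$

as $e\to\infty$. The precise statement, which is uniform in $r_{\rm m}$, is Theorem 1. To our knowledge, neither the constant nor the validity of the square-root law at arbitrarily large charge has been established before.

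In Sec. II we introduce the black holes. In Sec. III we define the modes and derive an elementary estimate that locates the fast ones. Sec. IV solves the problem of a uniform electric field next to a mirror. Its main step shows that mass and angular momentum can only slow the growth, which lets us maximize over all multipoles. In Sec. V we prove Eq. (1) and draw its consequences. Sec. VI treats the dilaton perturbation scheme of Ref. [12], and Sec. VII contains the conclusions. Two calculations are placed in the Appendices. We set $G=c=\hbar=1$ and use the signature $(-,+,+,+)$.

## II. The EMd theory

For a dilaton coupling $\alpha\geq0$ the action is

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big(R-2\partial_\mu\phi\,\partial^\mu\phi-e^{-2\alpha\phi}F_{\mu\nu}F^{\mu\nu}\Big).
$$

The static electric black holes are [5, 6]

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+\varrho^2d\Omega^2,\qquad A=-\Phi\,dt,\qquad \Phi=\frac Qr,
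$$

$$
f=\Big(1-\frac{r_+}r\Big)\Big(1-\frac{r_-}r\Big)^{\nu},\qquad \varrho^2=r^2\Big(1-\frac{r_-}r\Big)^{1-\nu},\qquad \nu=\frac{1-\alpha^2}{1+\alpha^2}. \tag{2}
$$

The mass and charge are given by $2M=r_++\nu r_-$ and $Q^2=r_+r_-/(1+\alpha^2)$. The case $\alpha=0$ is the RN solution. The case $\alpha=1$, with $f=1-2M/r$, is the dilatonic black hole of Ref. [12].

Throughout the paper the black hole is fixed and non-extremal, $0<r_-<r_+$. We use the tortoise coordinate $x\in\mathbb R$, with $dx=dr/f$. A prime on a function of $x$ means $d/dx$. The functions $f$, $1/\varrho$ and

$$
\frac{f'}f=\frac{df}{dr},\qquad \frac{\varrho'}\varrho=\frac f\varrho\frac{d\varrho}{dr},\qquad \frac{r'}r=\frac fr \tag{3}
$$

are bounded on the whole exterior.

## III. Charged massive scalar field

### A. Modes in the presence of a mirror

Consider a test field obeying $(\nabla-ieA)^2\Psi=m^2\Psi$. By charge conjugation we may take $e,Q>0$. Setting $\Psi=e^{-i\omega t}R(x)Y_\ell$, with $Y_\ell$ a spherical harmonic, gives

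$$
\varrho^{-2}(\varrho^2R')'+(p^2-V)R=0,\qquad p=\omega-e\Phi,\qquad V=f\Big(m^2+\frac{\ell(\ell+1)}{\varrho^2}\Big). \tag{4}
$$

The relevant quantity will be the electric force in the tortoise coordinate,

$$
E=p'=\frac{eQf}{r^2}>0. \tag{5}
$$

By Eq. (3) there is a constant $K$, depending only on the black hole, such that

$$
|E'|\le KE,\qquad |V'|\le KV,\qquad |\varrho'|\le K\varrho \tag{6}
$$

for all $e$, $m$, $\ell$ and $x$.

The coefficients in Eq. (4) approach their horizon values exponentially in $x$. Hence, for $\gamma={\rm Im}\,\omega>0$, there is a unique solution with $R\sim e^{-i(\omega-e\Phi_H)x}$ as $x\to-\infty$. We call it the *horizon solution*. It is holomorphic in $\omega$, and both $R$ and $R'$ decay exponentially towards the horizon. It is an *unstable mode* if it vanishes at the mirror, $R(x_{\rm m})=0$.

Let $\Gamma$ be the supremum of $\gamma$ over all unstable modes of all multipoles, with $\Gamma=0$ if there are none. We write

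$$
E_{\rm m}=E(x_{\rm m}),\qquad \bar E=\max_{x\le x_{\rm m}}E(x).
$$

### B. Current identities

The following is a standard multiplier argument. Put $s={\rm Re}\,p$ and $J=\varrho^2\,{\rm Im}(\bar RR')$. For the horizon solution, Eq. (4) gives

$$
J'=-2\gamma s\varrho^2|R|^2,\qquad J(-\infty)=0. \tag{7}
$$

Since $s$ increases with $x$, we have $J>0$ wherever $s\le0$. For an unstable mode $J$ also vanishes at the mirror, and so $J\ge0$ in the whole cavity.

Take an unstable mode. Multiply Eq. (4) by $\varrho^2\bar R$, integrate over the cavity and take the real part. Then multiply Eq. (7) by $s$ and integrate by parts, using $s'=E$. The two results are

$$
\int\varrho^2\big(|R'|^2+(V+\gamma^2)|R|^2\big)dx=\int\varrho^2s^2|R|^2dx=\frac1{2\gamma}\int EJ\,dx. \tag{8}
$$

For any $w>0$ we have $2\sqrt w\,|J|\le\varrho^2(|R'|^2+w|R|^2)$. If $E<4\gamma\sqrt{V+\gamma^2}$ held everywhere, the last member of Eq. (8) would be smaller than the first. Thus $E\ge4\gamma\sqrt{V+\gamma^2}$ somewhere, and for all parameters

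$$
\Gamma\le\tfrac12\sqrt{\bar E}. \tag{9}
$$

Now add the first two members of Eq. (8) and repeat the argument with $w=V+|p|^2$. We find a point $y\le x_{\rm m}$ at which

$$
E(y)\ge2\gamma\sqrt{V(y)+|p(y)|^2}. \tag{10}
$$

## IV. Uniform electric field next to a mirror

When $E$ is large, the coefficients $E$, $V$ and $\varrho$ barely change over a length $E^{-1/2}$. In terms of $z=p/\sqrt E$ and $\mu=V/E$, Eq. (4) then reduces to

$$
u''+(z^2-\mu)u=0,\qquad \mu\ge0. \tag{11}
$$

In this section primes denote derivatives with respect to the argument. The reduction is justified in Sec. V.

We need the solution

$$
u_\mu(z)=U\big(-i\mu/2,\ \sqrt2\,e^{-3\pi i/4}z\big), \tag{12}
$$

where $U$ is the parabolic cylinder function. It is entire in $z$ and $\mu$. Its asymptotic expansions [13, §12.9] give three facts.

- It decays like a Gaussian along every ray of direction $e^{3\pi i/4}$.
- On a line ${\rm Im}\,z=\gamma>0$, its modulus is comparable to $|{\rm Re}\,z|^{-1/2}e^{\gamma{\rm Re}\,z}$ at both ends.
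- On such a line, every independent solution grows exponentially as ${\rm Re}\,z\to-\infty$.

The unstable modes of this problem correspond to the set $Z_\mu$ of zeros of $u_\mu$ in the upper half-plane. These zeros are simple. Complex Klein-Gordon frequencies in strong electrostatic fields go back to Schiff, Snyder and Weinberg [14]. Asymptotic expansions for the zeros of $U$ are given in Ref. [15], but we need inequalities valid for every zero.

### A. Location of the zeros

Let $z_0\in Z_\mu$ and $\gamma={\rm Im}\,z_0$. On the horizontal line through $z_0$, the current ${\rm Im}(\bar u_\mu u_\mu')$ vanishes at the left end and has derivative $-2\gamma\,{\rm Re}\,z\,|u_\mu|^2$. It is therefore positive for ${\rm Re}\,z\le0$, so ${\rm Re}\,z_0>0$.

On the ray $z=z_0+e^{3\pi i/4}\sigma$, $\sigma\ge0$, the equation reads $u_{\sigma\sigma}=i(z^2-\mu)u$. Multiplying by $\bar u$, integrating and taking the imaginary part gives

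$$
\int_0^\infty({\rm Re}\,z^2-\mu)|u_\mu|^2d\sigma=0.
$$

Along this ray ${\rm Re}\,z^2={\rm Re}\,z_0^2-\sqrt2\,({\rm Re}\,z_0+\gamma)\,\sigma$, which is strictly decreasing. Hence

$$
{\rm Re}\,z_0>0,\qquad {\rm Re}\,z_0^2>\mu,\qquad {\rm Im}\,z_0^2>0. \tag{13}
$$

### B. Dependence on the mass and the multipole

We now show that each zero moves towards the real axis as $\mu$ increases. The method is modeled on Watson's formula for the zeros of Bessel functions [16], and on its analogue for real zeros of Hermite functions [17, 18].

Write $u=u_\mu$ and $v=\partial_\mu u_\mu$. Then $(v'u-vu')'=u^2$. Since $dz_0/d\mu=-v(z_0)/u'(z_0)$, it follows that

$$
\frac{dz_0}{d\mu}=\frac1{u'(z_0)^2}\int_{\infty e^{3\pi i/4}}^{z_0}u^2\,dz. \tag{14}
$$

For any holomorphic $h$, direct differentiation gives

$$
\frac d{dz}\Big[hu'^2-h'uu'+\big(\tfrac12h''+(z^2-\mu)h\big)u^2\Big]=(\mathcal Lh)\,u^2, \tag{15}
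$$

where $\mathcal Lh=\tfrac12h'''+2(z^2-\mu)h'+2zh$ is the operator that annihilates products of solutions of Eq. (11). We look for a solution of $\mathcal Lh=1$ in the form of a Laplace integral. For $z>0$, one integration by parts yields

$$
\mathcal L\int_0^\infty\frac{k(t)}{\sqrt t}e^{-z^2t}dt=-4z\int_0^\infty\sqrt t\,\big[(1+t^2)k'+(t-\mu)k\big]e^{-z^2t}dt. \tag{16}
$$

We choose

$$
k(t)=\int_0^\infty\frac{e^{i\mu\sigma}\,d\sigma}{\sinh\sigma+it\cosh\sigma}. \tag{17}
$$

The denominator $D=\sinh\sigma+it\cosh\sigma$ satisfies $[(1+t^2)\partial_t+t]D^{-1}=i\partial_\sigma D^{-1}$. Integrating by parts in $\sigma$, we obtain

$$
(1+t^2)k'+(t-\mu)k=-1/t. \tag{18}
$$

Therefore $\mathcal Lh=1$ for

$$
h(z)=\frac1{4\sqrt\pi}\int_0^\infty\frac{k(t)}{\sqrt t}\,e^{-z^2t}dt. \tag{19}
$$

For $-5\pi/4\le\arg t\le0$, the modulus $|D|$ is bounded below by a constant times $\sinh\sigma+|t|\cosh\sigma$. In that sector $k$ is holomorphic, is $O(|\ln t|)$ at the origin and is $O(1/|t|)$ at infinity, uniformly in real $\mu$.

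Rotating the contour in Eq. (19) thus continues $h$ to $-\pi/4<\arg z<7\pi/8$. On the ray $\arg z=3\pi/4$, the functions $h$, $h'$ and $h''$ are bounded at infinity, so the bracket in Eq. (15) tends to zero there. At $z_0$ the bracket equals $h(z_0)u'(z_0)^2$. Equation (14) becomes

$$
\frac{dz_0}{d\mu}=h(z_0). \tag{20}
$$

To find the sign of ${\rm Im}\,h$, we solve Eq. (18) for $t>0$. Equation (17) supplies the condition $tk\to-i\int_0^\infty e^{i\mu\sigma}{\rm sech}\,\sigma\,d\sigma$ as $t\to\infty$. The result is

$$
k(t)=\frac{e^{\mu\arctan t}}{\sqrt{1+t^2}}\big[\chi(t)-ib\big],\qquad b=\frac\pi{1+e^{\pi\mu}},
$$

$$
\chi(t)=e^{-\pi\mu/2}\int_0^\infty\frac{\sin\mu\sigma}{\cosh\sigma}d\sigma+\int_t^\infty\frac{e^{-\mu\arctan t'}}{t'\sqrt{1+t'^2}}dt'.
$$

The first term of $\chi$ is non-negative because ${\rm sech}\,\sigma$ decreases. So $\chi$ is positive and decreasing.

We shall use the following fact several times.

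**(F)** *Let $G>0$ decrease to zero on $(0,\infty)$, with $t^{-1/2}G$ integrable. Then $\int_0^\infty t^{-1/2}G\cos\kappa t\,dt>0$ for $\kappa\ge0$, and $\int_0^\infty t^{-1/2}G\sin\kappa t\,dt>0$ for $\kappa>0$.*

Indeed, $G$ is a positive superposition of indicator functions of intervals $(0,T)$, and both Fresnel integrals are positive for positive argument.

Put $\kappa={\rm Im}\,z_0^2$ and $G=(1+t^2)^{-1/2}\exp(\mu\arctan t-t\,{\rm Re}\,z_0^2)$. By Eq. (13), $\kappa>0$ and $G$ is decreasing. Applying (F) to $G\chi$ and to $G$ gives

$$
{\rm Im}\,h(z_0)=-\frac1{4\sqrt\pi}\int_0^\infty\frac{G}{\sqrt t}\,\big(\chi\sin\kappa t+b\cos\kappa t\big)dt<0. \tag{21}
$$

Finally, follow a zero as $\mu$ decreases. By Eq. (21) it stays in the upper half-plane. By Eq. (13) it stays in the region ${\rm Re}\,z^2>0$, where the integral (19) is uniformly bounded. So it cannot escape to infinity, and it can be continued to $\mu=0$. We have proved:

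**Proposition 1.** *For every $\mu>0$ and every point of $Z_\mu$, there is a point of $Z_0$ with strictly larger imaginary part.*

### C. The highest zero

Set $\mu=0$ and define

$$
w_\pm(z)=2^{1/4}e^{\mp i\pi/8}\,U\big(0,\sqrt2\,e^{\mp i\pi/4}z\big).
$$

These solutions behave as $z^{-1/2}e^{\pm iz^2/2}$ for $z\to+\infty$, and $w_-w_+'-w_+w_-'=2i$. The expansion [13, Eq. 12.9.3] gives

$$
u_0\propto w_--i\sqrt2\,w_+. \tag{22}
$$

The factor $\sqrt2$ corresponds to an amplification of 100%, the value observed for the RN black hole at large charge [2].

By Eq. (16), the Nicholson-type integral

$$
N(z)=\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-z^2t}\,dt}{\sqrt{t(1+t^2)}} \tag{23}
$$

satisfies $\mathcal LN=0$. It is therefore a combination of $w_+^2$, $w_+w_-$ and $w_-^2$. Since $N\sim1/z$ as $z\to+\infty$, we have $N=w_+w_-$.

By Eq. (13), the set $Z_0$ lies in the sector $\mathcal S=\{0\le\arg z\le\pi/4\}$. In this sector (F) gives ${\rm Re}\,N>0$, and it gives ${\rm Im}\,N<0$ off the real axis. We can thus define a phase in $\mathcal S$ by

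$$
e^{2i\theta}=w_+/w_-,\qquad \theta(0)=-\pi/8,\qquad \theta'=1/N.
$$

It is real on the real axis. According to Eq. (22), the zeros are the solutions of

$$
\theta(z)=\big(n-\tfrac14\big)\pi+i\delta,\qquad \delta=\tfrac14\ln2,\qquad n\in\mathbb Z. \tag{24}
$$

Consider the edge $z=e^{i\pi/4}\sigma/\sqrt2$ of the sector. There $w_+$ is proportional to $U(0,\sigma)$, which is positive and decreases to zero. The function $w_-$ is proportional to $U(0,i\sigma)$, which solves $d^2U/d\sigma^2=\sigma^2U/4$ with a positive initial value and an initial slope on the negative imaginary axis. So $U(0,i\sigma)$ stays in the fourth quadrant and grows in modulus. On this edge, therefore, ${\rm Im}\,\theta$ increases from $0$ to $\infty$, while $-\pi/8\le{\rm Re}\,\theta<\pi/8$.

Since ${\rm Re}\,\theta'>0$, the function ${\rm Im}\,\theta$ increases along vertical segments. The level set ${\rm Im}\,\theta=\delta$ is then a single graph over ${\rm Re}\,z$, starting on the edge. Its slope is $-{\rm Im}\,\theta'/{\rm Re}\,\theta'<0$. Along it, ${\rm Re}\,\theta$ increases at the rate $|\theta'|^2/{\rm Re}\,\theta'$ and tends to infinity.

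It follows that Eq. (24) has exactly one solution $z_n$ for each $n\ge1$ and none for $n\le0$. Appendix A encloses the first one.

**Proposition 2.** *We have $Z_0=\{z_1,z_2,\dots\}$ with ${\rm Im}\,z_1>{\rm Im}\,z_2>\dots>0$. The constant $c_*={\rm Im}\,z_1$ satisfies*

$$
0.0777<c_*<0.0784,\qquad\text{and}\qquad 2.186<{\rm Re}\,z_1<2.193. \tag{25}
$$

Together, Propositions 1 and 2 show that ${\rm Im}\,z\le c_*$ for all $z\in Z_\mu$ and all $\mu\ge0$.

## V. Superradiant instability at large charge

We return to the black hole and prove the main result.

**Theorem 1.** *Fix a non-extremal black hole (2) and a number $\epsilon>0$. There is a $\Lambda$ such that, for all $e$, $m$ and $r_{\rm m}$ with $\bar E\ge\Lambda$,*

$$
\Gamma\le c_*\sqrt{E_{\rm m}}+\epsilon\sqrt{\bar E}. \tag{26}
$$

*If $\Lambda$ is also allowed to depend on $m$, then under the same condition*

$$
\Gamma\ge c_*\sqrt{E_{\rm m}}-\epsilon\sqrt{\bar E}. \tag{27}
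$$

For a fixed mirror, $\bar E/E_{\rm m}$ does not depend on $e$, and Eq. (1) follows. For a mirror near the horizon we have $\bar E=E_{\rm m}$. So Eq. (1) also holds if $r_{\rm m}\to r_+$, provided that $E_{\rm m}\to\infty$.

### A. Local form of the horizon solution

Take any sequence of parameters $(e,m,\ell)$, frequencies $\omega_j$ and points $y_j$ such that

$$
E_j=E(y_j)\to\infty,\qquad \frac{p(y_j)}{\sqrt{E_j}}\to\zeta,\qquad \frac{V(y_j)}{E_j}\to\mu<\infty, \tag{28}
$$

with ${\rm Im}\,\zeta>0$. The frequencies need not be those of modes.

Introduce $X=\sqrt{E_j}(x-y_j)$ and $P=p/\sqrt{E_j}$, so that $dP/dX=E/E_j$. Equation (4) becomes

$$
R_{XX}+\frac{2\varrho'}{\varrho\sqrt{E_j}}R_X+\Big(P^2-\frac V{E_j}\Big)R=0.
$$

By Eq. (6), on bounded intervals of $X$ we have uniformly $P\to\zeta+X$ and $V/E_j\to\mu$, while the coefficient of $R_X$ tends to zero.

Normalize the horizon solutions so that $|R|^2+|R_X|^2=1$ at $X=0$. A subsequence then converges, in $C^1$ on bounded intervals, to a nonzero solution of $u_{XX}+[(\zeta+X)^2-\mu]u=0$.

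Fix $X_0<-{\rm Re}\,\zeta$. For large $j$ we have $s<0$, and hence $J>0$, on $X\le X_0$. The limiting current $I={\rm Im}(\bar uu_X)$ is therefore non-negative there. It obeys

$$
I_X=-2\,{\rm Im}\,\zeta\,({\rm Re}\,\zeta+X)|u|^2. \tag{29}
$$

Integrating this equation shows that $u$ is square integrable at $-\infty$. Consequently,

$$
u\propto u_\mu(\zeta+X). \tag{30}
$$

### B. Upper bound

Suppose that Eq. (26) fails. Then there is a sequence of unstable modes with $\bar E\to\infty$ and

$$
\gamma_j>c_*\sqrt{E_{\rm m}}+\epsilon\sqrt{\bar E}.
$$

The charge, mass, multipole and mirror may all depend on $j$. Choose $y_j$ as in Eq. (10). Since $\gamma_j^2\ge\epsilon^2\bar E\ge\epsilon^2E_j$, that inequality gives

$$
E_j\ge2\epsilon^2\bar E\to\infty,\qquad \frac{V(y_j)+|p(y_j)|^2}{E_j}\le\frac1{4\epsilon^2},\qquad \frac{\gamma_j}{\sqrt{E_j}}\ge\epsilon.
$$

Hence Eqs. (28) and (30) hold along a subsequence. We may also assume that the rescaled mirror positions converge to some $X_{\rm m}\in[0,\infty]$.

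Suppose first that $X_{\rm m}=\infty$. Since $J\ge0$ throughout the cavity, $I\ge0$ on the whole line. Equation (29) then makes $u$ square integrable at $+\infty$. This is impossible, because $u_\mu(\zeta+X)$ grows exponentially there.

So $X_{\rm m}$ is finite. The mirror condition gives $\zeta+X_{\rm m}\in Z_\mu$, and Eq. (6) gives $E_{\rm m}/E_j\to1$. By Propositions 1 and 2,

$$
\frac{\gamma_j}{\sqrt{E_{\rm m}}}\to{\rm Im}\,\zeta\le c_*.
$$

This contradicts $\gamma_j>(c_*+\epsilon)\sqrt{E_{\rm m}}$ and proves Eq. (26).

### C. Lower bound and the unstable frequencies

Fix $m$, $\ell$ and $n$. Take any sequence with $E_{\rm m}\to\infty$, and choose $y_j=x_{\rm m}$. The potential $V$ is now bounded, so $\mu=0$. Write

$$
\omega=e\Phi(r_{\rm m})+\zeta\sqrt{E_{\rm m}},
$$

with $\zeta$ in a small disc around $z_n$ whose closure lies in the upper half-plane. Fix $X_0$ such that ${\rm Re}\,\zeta+X_0<-1$ on the disc.

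For large $j$, the horizon solution has $J>0$ at $X_0$. Thus $R_X/R$ at $X_0$ is a holomorphic function of $\zeta$ with positive imaginary part. These functions form a normal family. By Eq. (30) they converge pointwise to $(u_0'/u_0)(\zeta+X_0)$, which is finite by Eq. (13). The convergence is therefore locally uniform in $\zeta$.

Solving the differential equation from $X_0$ to the mirror at $X=0$, we obtain

$$
\frac{R(X=0)}{R(X=X_0)}\longrightarrow\frac{u_0(\zeta)}{u_0(\zeta+X_0)}
$$

locally uniformly. By Hurwitz's theorem, for large $j$ there is exactly one unstable frequency with $\zeta$ near $z_n$, and this $\zeta$ tends to $z_n$.

Taking $\ell=0$ and $n=1$, we find $\Gamma\ge(c_*-\epsilon)\sqrt{E_{\rm m}}$ once $E_{\rm m}$ is large enough. If $c_*^2E_{\rm m}\le\epsilon^2\bar E$, Eq. (27) is trivial. Otherwise $E_{\rm m}$ is large whenever $\bar E$ is, and Eq. (27) follows from the last inequality. This completes the proof of Theorem 1.

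Appendix B adds the next term for a fixed mirror.

**Theorem 2.** *Fix $r_{\rm m}$, $m$, $\ell$ and $n\ge1$. As $e\to\infty$, there is an unstable frequency*

$$
\omega_n=\frac{eQ}{r_{\rm m}}+z_n\frac{\sqrt{eQf(r_{\rm m})}}{r_{\rm m}}-\frac{z_n^2}6\Big(\frac{df}{dr}-\frac{2f}r\Big)_{r=r_{\rm m}}+o(1). \tag{31}
$$

### D. The fastest bomb and comparison with earlier results

Let $\Gamma_{\max}$ be the supremum of $\Gamma$ over all mirror radii and field masses. Cavities with $\bar E<\Lambda$ have bounded rates by Eq. (9). Theorem 1 therefore gives

$$
\Gamma_{\max}=\big(c_*+o(1)\big)\sqrt{eQ\,\max_{r>r_+}\big(f/r^2\big)}. \tag{32}
$$

By Eq. (26), asymptotically optimal mirrors must approach a maximum of $f/r^2$.

For the dilatonic black hole this maximum is $1/(27M^2)$, and it lies at $r=3M$ for every $Q$. Hence

$$
M\Gamma_{\max}=\Big(\frac{c_*}{\sqrt{27}}+o(1)\Big)\sqrt{eQ}\simeq0.015\sqrt{eQ}. \tag{33}
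$$

This can be read as a lower bound on the field charge, which complements the onset condition of Ref. [12]. By Eq. (9), a mode of rate $\gamma$ always requires $eQ\ge108\,(M\gamma)^2$. For large rates the optimal coefficient is $27/c_*^2\simeq4.4\times10^3$.

For the RN black hole the optimal mirror lies on the photon sphere. Here $f=1-2M/r+Q^2/r^2$, so the maximum of $f/r^2$ increases from $1/(27M^2)$ to $1/(16M^2)$ as $Q$ goes from $0$ to $M$. At equal $M$ and $Q<M$, and for large $e$, the fastest RN bomb is thus strictly faster than the fastest dilatonic one. The limiting ratio of the rates lies between $1$ and $\sqrt{27}/4\simeq1.30$.

We next compare with Ref. [8]. For the RN black hole put $\tau=1-r_-/r_+$ and $d=r_{\rm m}/r_+-1$. When $d\ll\tau$,

$$
\bar E=E_{\rm m}\simeq eQ\tau d/r_+^2.
$$

For $eQ\gg(\tau/d)^2\gg1$, Eq. (41) of that paper states

$$
{\rm Im}\,\omega=\frac{eQ}{r_+}\sqrt{\frac{d^3}\tau}\simeq\frac{d\sqrt{eQ}}\tau\,\sqrt{E_{\rm m}}.
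$$

The factor $d\sqrt{eQ}/\tau$ is large throughout the stated regime, so Eq. (9) excludes such modes.

For the intermediate regime $1\ll\tau/d\ll eQ\ll(\tau/d)^2$, note [34] of the same paper gives a rate equal to $(\ln2/\sqrt{8\pi})\sqrt{E_{\rm m}}\simeq0.138\sqrt{E_{\rm m}}$. That scaling is correct, but the coefficient exceeds $c_*$. By Theorem 1, the single law $\Gamma\simeq c_*\sqrt{E_{\rm m}}$ covers both regimes. Hod's qualitative conclusion, that the rate is unbounded as $e\to\infty$, is confirmed.

The largest rate reported in Ref. [7] is $0.0710$, for $M=1$, $Q=0.9$, $e=40$, $r_{\rm m}=5$ and $\ell=1$. For these values $E_{\rm m}=0.911$, and Eq. (1) gives about $0.075$. The agreement is only indicative, since $E_{\rm m}$ is not large.

## VI. Dilaton perturbation

Reference [12] also considers a charged perturbation of the dilaton on the frozen $\alpha=1$ background. In that scheme $V$ acquires the extra term

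$$
V_1=\lambda_0\,f\,e^{-2\phi}F_{\mu\nu}F^{\mu\nu},\qquad 0<\lambda_0\le1.
$$

This term is bounded and independent of the field charge. For $\gamma^2\ge2\sup|V_1|$, the proof of Eq. (10) gives a point at which $E\ge2\gamma\sqrt{V+|p|^2/2}$. This inequality is sufficient for Sec. V B, where $\gamma_j\to\infty$.

After rescaling, $V_1$ contributes $O(1/E_j)$. It therefore disappears from the limit in Sec. V A and joins the error term in Appendix B. Theorems 1 and 2 hold unchanged. The enhancement found numerically in Ref. [12] for this scheme does not affect the rate at the orders computed here.

## VII. Conclusions

We have determined the growth rate of the charged black hole bomb at large field charge, for every dilaton coupling. The rate is the square root of the electric force at the mirror times a universal constant $c_*\simeq0.078$. No overtone, multipole or field mass gives a larger coefficient. The result replaces the linear law of Ref. [8], fixes the optimal position of the mirror, and shows that the fastest dilatonic bomb is slower than its RN counterpart.

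The constant $c_*$ is established as an asymptotic value. At finite charge we have proved only the bound (9), and we leave open whether $\Gamma\le c_*\sqrt{\bar E}$ holds for every $e$. The analysis concerns a classical test field with a Dirichlet mirror on a non-extremal background. It does not include backreaction or pair creation.

## Appendix A: Enclosure of the first zero

We first fix the branch of $\theta$ at infinity. The representation [13, Eq. 12.5.1]

$$
e^{\xi^2/4}U(0,\xi)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}e^{-t^2/2-\xi t}dt
$$

and (F) show that the left side has positive real part for $\arg\xi=-\pi/4$. For real $z$, it follows that $\theta-z^2/2$ stays within $\pi/2$ of $-\pi/8$. Its limit as $z\to+\infty$ is a multiple of $\pi$, and hence is zero.

Put $\eta=z^2/2$ and write $d\eta/d\theta=zN=1-\rho(\eta)$. We insert into Eq. (23) the inequalities

$$
0\le1-(1+t^2)^{-1/2}\le\frac{t^2}2,\qquad \Big|1-(1+t^2)^{-1/2}-\frac{t^2}2\Big|\le\frac{3t^4}8.
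$$

They give

$$
|\rho|\le\frac3{32}\frac{|\eta|^{1/2}}{({\rm Re}\,\eta)^{5/2}},\qquad \Big|\rho-\frac3{32\eta^2}\Big|\le\frac{315}{2048}\frac{|\eta|^{1/2}}{({\rm Re}\,\eta)^{9/2}}. \tag{A1}
$$

For real $\eta>0$ we also have $0<\rho<1$.

Let $\eta_0$ be the real point at which $\theta=3\pi/4$. Then

$$
\eta_0=\frac{3\pi}4+\int_{\eta_0}^\infty\frac{\rho\,d\eta}{1-\rho}.
$$

Since $\eta_0>2.356$, the first bound in (A1) shows that the integral is below $0.0405$, so $\eta_0<2.397$. The second bound then shows that the integral exceeds $0.0351$. Hence $2.391<\eta_0<2.397$.

Now follow the segment $\theta=3\pi/4+i\sigma$, $0\le\sigma\le\delta$, where $\delta=0.17328\ldots$. Along it $d\eta/d\sigma=i(1-\rho)$. On the rectangle

$$
2.388\le{\rm Re}\,\eta\le2.400,\qquad 0\le{\rm Im}\,\eta\le0.177,
$$

Eq. (A1) gives $|\rho|<0.0165$ and ${\rm Re}\,\rho>0.0112$. The path cannot leave this rectangle, because $0.0165\,\delta<0.003$. Its endpoint $\eta_1=z_1^2/2$ therefore satisfies

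$$
2.388\le{\rm Re}\,\eta_1\le2.400,\qquad 0.17042<{\rm Im}\,\eta_1<0.17135.
$$

The relations $({\rm Re}\,z_1)^2=|\eta_1|+{\rm Re}\,\eta_1$ and ${\rm Im}\,z_1={\rm Im}\,\eta_1/{\rm Re}\,z_1$ now give Eq. (25).

## Appendix B: First correction to the frequencies

Fix $r_{\rm m}$, $m$, $\ell$ and $n$, and take the mode of Sec. V C, for which $\zeta\to z_n$. Put $z=z_n+X$, and let $u(X)$ be the multiple of $u_0(z)$ with $u_X(0)=1$. Normalize $\psi\propto\varrho R$ so that $\psi\to u$ on bounded intervals. Then

$$
\psi_{XX}+(P^2-W)\psi=0,\qquad W=\frac{V+\varrho''/\varrho}{E_{\rm m}}=O(E_{\rm m}^{-1}).
$$

The function $f/r^2$ and its first two derivatives in $x$ are bounded. Uniformly for $X\le0$, we therefore have $|P|\le C(1+|X|)$ and

$$
P=\zeta+X+\tfrac12\beta X^2+O\big(|X|^3/E_{\rm m}\big),\qquad \beta=\frac{E'(x_{\rm m})}{E_{\rm m}^{3/2}}.
$$

For $X\le X_0$, the quantity $-{\rm Re}\,P$ is bounded below by a positive constant. Equation (7) then bounds $\int_{-\infty}^{X_0}|\psi|^2dX$ by a constant times the rescaled current at $X_0$, which converges. Thus $\psi$ is bounded in $L^2(-\infty,0)$.

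Both $\psi$ and $u$ vanish at $X=0$ and decay at $-\infty$, so Green's identity gives

$$
\int_{-\infty}^0\big[(P-z)(P+z)-W\big]\psi u\,dX=0.
$$

Using the exponential decay of $u$, the $L^2$ bound and the local convergence of $\psi$, we obtain

$$
(\zeta-z_n)\Big(\int2zu^2dX+o(1)\Big)+\beta\Big(\int zX^2u^2dX+o(1)\Big)=O(E_{\rm m}^{-1}).
$$

The integrals follow from Eq. (15) with $\mu=0$ and $h=1,z,z^2$:

$$
\int2zu^2dX=1,\qquad \int4z^2u^2dX=z_n,\qquad \int6z^3u^2dX=z_n^2.
$$

Since $X=z-z_n$, they give $\int zX^2u^2dX=z_n^2/6$. Therefore

$$
\zeta=z_n-\frac{\beta z_n^2}6+o\big(E_{\rm m}^{-1/2}\big).
$$

Multiplying by $\sqrt{E_{\rm m}}$ and using $E'/E=df/dr-2f/r$ proves Eq. (31).

## References

[1] J. D. Bekenstein, Phys. Rev. D **7**, 949 (1973).

[2] R. Brito, V. Cardoso and P. Pani, *Superradiance*, arXiv:1501.06570, Sec. 4.5.

[3] W. H. Press and S. A. Teukolsky, Nature **238**, 211 (1972).

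[4] N. Sanchis-Gual et al., *Dynamical formation of a Reissner-Nordström black hole with scalar hair in a cavity*, arXiv:1607.06304.

[5] G. W. Gibbons and K. Maeda, Nucl. Phys. B **298**, 741 (1988).

[6] D. Garfinkle, G. T. Horowitz and A. Strominger, Phys. Rev. D **43**, 3140 (1991).

[7] J. C. Degollado, C. A. R. Herdeiro and H. F. Rúnarsson, Phys. Rev. D **88**, 063003 (2013), arXiv:1305.5513.

[8] S. Hod, Phys. Rev. D **88**, 064055 (2013), arXiv:1310.6101.

[9] R. Li and J. Zhao, arXiv:1403.7279 and arXiv:1412.1527.

[10] S. Hod, *The charged black-hole bomb: A lower bound on the charge-to-mass ratio of the explosive scalar field*, arXiv:1606.00444.

[11] O. J. C. Dias and R. Masachs, *Charged black hole bombs in a Minkowski cavity*, arXiv:1801.10176.

[12] M. G. Richarte, É. L. Martins and J. C. Fabris, *Scattering and absorption of a scalar field impinging on a charged black hole in the Einstein-Maxwell-dilaton theory*, arXiv:2111.01595.

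[13] *NIST Digital Library of Mathematical Functions*, Chapter 12.

[14] L. I. Schiff, H. Snyder and J. Weinberg, Phys. Rev. **57**, 315 (1940).

[15] T. M. Dunster, A. Gil, D. Ruiz-Antolín and J. Segura, *Uniform asymptotic expansions for the zeros of parabolic cylinder functions*, arXiv:2407.13936.

[16] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944), §§13.73 and 15.6.

[17] L. Durand, in *Theory and Application of Special Functions*, edited by R. Askey (Academic Press, 1975).

[18] Á. Elbert and M. E. Muldoon, Proc. Roy. Soc. Edinburgh A **129**, 57 (1999).
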